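\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Col}{\mathrm{Col}}

\begin{document}

\begin{center}{\large Fox 3-colorings and the triple point number of connected sums of 2-knots}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 5mm

\noindent{\small{\bf Abstract} The triple point number of a knotted surface is the analogue of the crossing number of a knot, and its exact value is known for very few non-ribbon 2-knots. In this paper we prove that the triple point number of an oriented knotted surface is at least four times the rank of the quadratic form which Mochizuki's 3-cocycle defines on its Fox 3-colorings. As an application we show that the connected sum of $k$ copies of the 2-twist-spun trefoil has triple point number $4k$ for every $k$. In particular every positive multiple of four is the triple point number of a 2-knot.

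\vspace{1mm}
\noindent{\bf MR(2020) Subject Classification} 57K45, 57K12}

\section{Introduction}
A closed surface $F$ in $\R^4$ is usually described by a generic projection to $\R^3$, whose singularities are double curves, branch points and triple points. The least number of triple points, taken over all surfaces equivalent to $F$, is called the \emph{triple point number} $t(F)$. It vanishes for ribbon surfaces, and S. Satoh proved that it is at least four for every non-ribbon 2-knot \cite{Sat2005}. As with the crossing number of a classical knot, a picture gives an upper bound, and the difficulty is to find a matching lower bound.

The main source of lower bounds is the quandle cocycle invariant of J.S. Carter, D. Jelsovsky, S. Kamada, L. Langford and M. Saito \cite{Car2003}. With this invariant S. Satoh and A. Shima proved that the 2-twist-spun trefoil has triple point number 4 and that the 3-twist-spun trefoil has triple point number 6 \cite{Sat2004,SS2005}. Improving an estimate of E. Hatakenaka \cite{Hat2004}, Satoh obtained the value 8 for the 2-twist spins of $4_1$ and $5_1$ \cite{Sat2016}. Recently A. Inoue obtained the same value for the 2-twist spin of $5_2$ and for the 4-twist-spun trefoil \cite{Ino2025}. These proofs fix one coloring and enumerate the short 3-cycles of a quandle, and the enumeration grows quickly with the length. S. Kamada showed that the triple point numbers of 2-knots are unbounded (see \cite{Caz2022} for a survey), and M. Iwakiri used cocycle invariants to estimate how many 1-handles are needed to remove all triple points \cite{Iwa2006}. Arbitrarily large exact values are known for disconnected surfaces with non-orientable components \cite{Caz2022,Kam2010,Sat2001}. For 2-knots, as far as we know, no exact value larger than 8 has been established. The value $4k$ for the $2k$-twist-spun trefoil was asserted by T. Yashiro, but Inoue points out a gap in the argument, see the footnote to \cite[Corollary 1.4]{Ino2025}.

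This leaves two basic problems. The first is to determine the triple point numbers of a family of 2-knots on which they are unbounded. The second is to understand connected sums. One always has $t(F\#F')\leq t(F)+t(F')$, and Satoh showed that the inequality can be strict when a summand is non-orientable (see \cite{Caz2022}). We know of no earlier computation for a sum of two or more non-ribbon 2-knots. The simplest case of both problems is the sum of $k$ copies of the 2-twist-spun trefoil.

In this paper we prove that this 2-knot has triple point number $4k$. This solves the first problem and proves additivity for this family. We do not decide whether additivity holds for all 2-knots. The result follows from an inequality valid for every oriented knotted surface (Theorem 5.3):
\[
t(F)\geq 8\log_3\frac{\Col_3(F)}{|\Phi(F)|}.
\]
Here $\Col_3(F)$ is the number of Fox 3-colorings and $\Phi(F)$ is the state sum of Mochizuki's 3-cocycle, regarded as a complex number. No enumeration is needed. We treat all colorings simultaneously, extend the scalars to the algebraic closure of $\F_3$, and construct two large orthogonal subspaces in the space of functions on the triple points.

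The paper has five further sections. Section 2 recalls colorings of surface diagrams and the 3-cycle of a colored diagram. In Section 3 we derive four relations among the colors at the triple points. Section 4 shows that Mochizuki's cocycle defines a quadratic form and expresses its rank by the state sum. The lower bound is proved in Section 5, and in Section 6 we apply it to connected sums.

\section{Surface diagrams and their colorings}
The material of this section is standard, see \cite{Car1998,Kam2017}. A \emph{knotted surface} is an oriented closed surface smoothly embedded in $\R^4$, considered up to ambient isotopy. It is a \emph{surface-knot} if it is connected, and a \emph{2-knot} if it is a sphere. A \emph{diagram} $D$ is a generic projection to $\R^3$ in which the lower part is broken along each double curve. The resulting pieces are the \emph{sheets}, and the components of the complement of the projection are the \emph{regions}. The orientations of the surface and of $\R^3$ give every sheet a normal vector.

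Let $A$ be an abelian group, possibly infinite. The operation $x\ast y=2y-x$ makes $A$ a quandle.

\begin{definition}
An $A$-coloring of $D$ assigns an element of $A$ to each sheet, so that along each double curve the two lower sheets have colors $x$ and $x\ast y$, where $y$ is the color of the upper sheet.
\end{definition}

For $A=\F_3$ the quandle is the dihedral quandle $R_3$ and the colorings are the Fox 3-colorings. Their number $\Col_3(F)$ depends only on the knotted surface $F$.

An $A$-coloring determines a label $(\lambda,r)\in\Z\times A$ on each region by the following two rules.
\begin{itemize}
\item The unbounded region has label $(0,0)$.
\item Crossing a sheet of color $x$ in the direction of its normal vector changes $(\lambda,r)$ into $(\lambda+1,r\ast x)$.
\end{itemize}
The first entry is the Alexander numbering \cite{Car2000} and the second is the shadow coloring \cite{Car2001}.

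Let $T$ be the set of triple points of $D$. At $\tau\in T$ let $n_t,n_m,n_b$ be the normal vectors of the top, middle and bottom sheets. The \emph{sign} $\varepsilon$ of $\tau$ is $+1$ if $(n_t,n_m,n_b)$ is a positive basis of $\R^3$, and $-1$ otherwise. The \emph{source octant} is the octant from which all three normal vectors point away. We associate with $\tau$ the 5-tuple $(\lambda,r,x,y,z)$, where $(\lambda,r)$ is the label of the source octant and $x,y,z$ are the colors of the bottom, middle and top sheets facing it. In a sum over $\tau\in T$ these letters always refer to $\tau$.

The next lemma is the well-known fact that a colored diagram represents a quandle 3-cycle with coefficients in $\Z\times A$, see \cite{Car2001,Kam2017,Sat2016}. It is the only property of diagrams used in Sections 3 and 5, so we recall the proof.

\begin{lemma}
Let $G$ be an abelian group and let $\psi:\Z\times A^3\rightarrow G$ be a map with $\psi(\lambda,r,x,x)=0$ for all $\lambda,r,x$. Put
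\begin{align*}
\delta\psi(\lambda,r,x,y,z)={}&-\psi(\lambda,r,y,z)+\psi(\lambda+1,r\ast x,y,z)\\
&+\psi(\lambda,r,x,z)-\psi(\lambda+1,r\ast y,x\ast y,z)\\
&-\psi(\lambda,r,x,y)+\psi(\lambda+1,r\ast z,x\ast z,y\ast z).
\end{align*}
Then $\sum_\tau\varepsilon\,\delta\psi(\lambda,r,x,y,z)=0$ for every $A$-coloring of $D$.
\end{lemma}
\begin{proof}
The triple points and branch points cut the double curves into edges. Orient each edge so that the normal vector of the upper sheet, that of the lower sheet and the tangent vector form a positive basis. Give the edge the weight $\psi(\lambda,r,x,y)$, where $(\lambda,r)$ labels the adjacent quadrant from which both normal vectors point away, and $x,y$ are the colors of the lower and upper sheets facing this quadrant.

The six terms of $\delta\psi$ belong to the six edges at a triple point. At a positive triple point the top/middle, top/bottom and middle/bottom curves have the directions $n_b$, $-n_m$ and $n_t$, and at a negative one these directions are reversed. Hence $\varepsilon\,\delta\psi$ is the total weight of the outgoing edges minus that of the incoming edges. An edge with both ends at triple points contributes twice with opposite signs. An edge ending at a branch point has $x=y$, so its weight is zero.
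\end{proof}

\section{Relations among the colors at triple points}
Fix an $A$-coloring of $D$. At each triple point we put
\[
\chi=(-1)^\lambda,\qquad \eta=\varepsilon\chi,\qquad a=\chi(r-x),\qquad b=\chi(x-y),\qquad v=y-z.
\]
Up to an overall convention, $\eta$ is the checkerboard sign introduced by Z. Cheng and H. Gao \cite{Che2014}. Its relation with the Alexander numbering is explained in \cite{Kam2014}. Cheng and Gao also showed that a coboundary, summed with checkerboard signs, gives a congruence which restricts 3-colored knot diagrams \cite[Proposition 6.2]{Che2014}. The relations below are obtained by this technique. The symmetry between $(a,b)$ and $(z,v)$ in them corresponds to the reflection of chains used by Satoh \cite{Sat2016}.

\begin{lemma}
Let $\K$ be a field, let $\ell:A\rightarrow\K$ be additive and let $\varphi,\varphi':A\rightarrow\K$ be arbitrary maps. Then
\begin{gather}
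\sum_\tau\eta\,\ell(b)\big(\varphi(z+v)+\varphi(z-v)-2\varphi(z)\big)=0,\label{top}\\
\sum_\tau\eta\,\ell(v)\big(\varphi(a+b)+\varphi(a-b)-2\varphi(a)\big)=0,\label{bottom}\\
\sum_\tau\varepsilon\big(\varphi(a+b)-\varphi(a-b)\big)\big(\varphi'(z+v)-\varphi'(z-v)\big)=0.\label{middle}
\end{gather}
If $A=\K$ and the characteristic of $\K$ is not 2, then also
\begin{equation}
\sum_\tau\eta\,(bv^2z+vb^2a)=0.\label{mirror}
\end{equation}
\end{lemma}
\begin{proof}
For an argument $(n,s,p,w)$ of $\psi$ we use the coordinates
\[
n,\qquad \alpha=(-1)^n(s-p),\qquad d=p-w,\qquad w.
\]
Lemma 2.2 applies to any function of them which vanishes for $d=0$. Write $u=x-y=\chi b$. The six terms of $\delta\psi$ have the following signs and coordinates.
\[
\begin{array}{c|c|c|c|c|c}
\text{term}&\text{sign}&n&\alpha&d&w\\ \hline
1&-&\lambda&a+b&v&z\\
2&+&\lambda+1&a-b&v&z\\
3&+&\lambda&a&v+u&z\\
4&-&\lambda+1&a&v-u&z\\
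5&-&\lambda&a&u&z+v\\
6&+&\lambda+1&a&-u&z-v
\end{array}
\]
We make four choices of $\psi$.
\begin{itemize}
\item Let $\psi=\ell(d)\varphi(w)$. Terms 1 and 2 cancel, terms 3 and 4 give $2\chi\ell(b)\varphi(z)$, and terms 5 and 6 give $-\chi\ell(b)(\varphi(z+v)+\varphi(z-v))$. This proves \eqref{top}.

\item Let $\psi=(-1)^n\ell(d)\varphi(\alpha)$. Terms 1 and 2 give $-\chi\ell(v)(\varphi(a+b)+\varphi(a-b))$, terms 3 and 4 give $2\chi\ell(v)\varphi(a)$, and terms 5 and 6 cancel. This proves \eqref{bottom}.

\item Let $\psi=\varphi(\alpha)(\varphi'(w+d)-\varphi'(w-d))$. Terms 1 and 2 give
\[
-\big(\varphi(a+b)-\varphi(a-b)\big)\big(\varphi'(z+v)-\varphi'(z-v)\big).
\]
The other four terms give $\varphi(a)$ times
\begin{align*}
&\varphi'(z+v+u)-\varphi'(z-v-u)-\varphi'(z+v-u)+\varphi'(z-v+u)\\
&-\varphi'(z+v+u)+\varphi'(z+v-u)+\varphi'(z-v-u)-\varphi'(z-v+u),
\end{align*}
which is zero. This proves \eqref{middle}.

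\item Let $A=\K$ and $\psi=n(-1)^n\alpha d^2w$. Put $E=-bv^2z+2auvz-au^2v$. Terms 1, 3 and 5 give
\[
\lambda\chi\big(-(a+b)v^2z+a(v+u)^2z-au^2(z+v)\big)=\lambda\chi E,
\]
and terms 2, 4 and 6 give
\[
-(\lambda+1)\chi\big((a-b)v^2z-a(v-u)^2z+au^2(z-v)\big)=-(\lambda+1)\chi E.
\]
Therefore $\delta\psi=-\chi E=\chi(bv^2z+vb^2a)-2abvz$. Taking $\varphi(s)=\varphi'(s)=s^2$ in \eqref{middle} shows that $16\sum_\tau\varepsilon\,abvz=0$, and \eqref{mirror} follows.\qedhere
\end{itemize}
\end{proof}

\textbf{Remark} Relation \eqref{middle} has a geometric meaning. On the surface itself, the color jumps only across the lower preimages of the double curves. The quantity $(-1)^\lambda(r-x)$, formed from the color $x$ of a sheet and the label of an adjacent region, jumps only across the upper preimages. An upper and a lower preimage cross exactly on the middle sheets of the triple points. Thus \eqref{middle} says that two null-homologous 1-cycles on the surface have intersection number zero.

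\section{The rank of the Mochizuki invariant}
T. Mochizuki proved that $H^3_Q(R_3;\F_3)\cong\F_3$ and found a generator \cite{Moc2003}. In the form given in \cite{Asa2005} it is $(x-y)(y^3+(2z-y)^3-2z^3)/3$, which is twice
\[
\theta(x,y,z)=(x-y)(y-z)^2z.
\]
We use the generator $\theta$. Let $C$ be the $\F_3$-vector space of Fox 3-colorings of a diagram $D$ of $F$, and put
\[
q(f)=\sum_\tau\varepsilon\,\theta(x,y,z)\in\F_3\quad(f\in C),\qquad \Phi(F)=\sum_{f\in C}\zeta^{q(f)},\qquad\zeta=e^{2\pi i/3}.
\]
By \cite{Car2003} the number $\Phi(F)$ does not depend on $D$, and it does not change when a coboundary is added to $\theta$. For classical links the corresponding state sum is governed by the double branched cover \cite{Kab2012}, so it is to be expected that $q$ is a quadratic form. We need a more precise statement over a larger field, which we prove directly.

From now on $\K$ is the algebraic closure of $\F_3$. The coloring conditions are linear equations over $\F_3$, so the space of $\K$-colorings is $C_\K=C\otimes\K$. We fix a basis $e_1,\dots,e_m$ of $C$ and write $f=\sum f_ie_i$ for $f\in C_\K$. The colors of the regions depend linearly on $f$. Hence at each triple point $a,b,v,z$ are linear forms on $C_\K$ with coefficients in $\F_3$. For $f,g\in C_\K$ define
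\[
B(g,f)=\sum_\tau\eta\,b(g)v(f)^2z(f),\qquad B'(g,f)=\sum_\tau\eta\,v(g)b(f)^2a(f).
\]
Since $\eta b=\varepsilon(x-y)$, we have $q(f)=B(f,f)$ for $f\in C$.

\begin{lemma}
For all $f,g,h\in C_\K$,
\begin{equation}
\sum_\tau\eta\,b(g)v(f)v(h)=0\qquad\text{and}\qquad\sum_\tau\eta\,v(g)b(f)b(h)=0.\label{cubic}
\end{equation}
Moreover there is an $m\times m$ matrix $M$ over $\F_3$ such that
\begin{equation}
B(g,f)=-B'(g,f)=\sum_{i,j}M_{ij}\,g_if_j^3.\label{matrix}
\end{equation}
\end{lemma}
\begin{proof}
Regard $(f,g,h)$ as one coloring by $A=\K^3$, and let $\ell(s_1,s_2,s_3)=s_2$. With $\varphi=s_1s_3$, relations \eqref{top} and \eqref{bottom} become twice the equations \eqref{cubic}. With $\varphi=s_1^2s_3$, relation \eqref{top} becomes twice
\[
\sum_\tau\eta\,b(g)\big(v(f)^2z(h)+2v(f)v(h)z(f)\big)=0.
\]
The left side is the derivative of the cubic form $B(g,\cdot)$ at $f$ in the direction $h$. Since $\K$ is infinite, all partial derivatives of this form are zero as polynomials. In characteristic 3 this means that only the monomials $f_j^3$ occur. As $B$ is linear in $g$, we obtain $B(g,f)=\sum M_{ij}g_if_j^3$ with $M_{ij}=B(e_i,e_j)\in\F_3$.

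In the same way \eqref{bottom} gives $B'(g,f)=\sum M'_{ij}g_if_j^3$. By \eqref{mirror} we have $B(f,f)+B'(f,f)=0$ for all $f\in C_\K$. Different ordered pairs $(i,j)$ give different monomials $f_if_j^3$, hence $M'=-M$.
\end{proof}

In particular $q(f)=\sum M_{ij}f_if_j$ on $C$. The next lemma identifies the rank of $M$ with the rank of this quadratic form.

\begin{lemma}
The matrix $M$ is symmetric.
\end{lemma}
\begin{proof}
Let $f,g\in C$ and regard $(g,f)$ as a coloring by $A=\F_3^2$. Write $\wedge$ for the determinant of two vectors, over $\Z$ or over $\F_3$. For $x\in A$ let $\tilde x\in\{-1,0,1\}^2$ be its lift to $\Z^2$, and define $c(x,y)\in\Z^2$ by
\[
\widetilde{x\ast y}=2\tilde y-\tilde x+3c(x,y).
\]
In a coordinate where $x$ and $y$ agree, $c(x,y)$ is 0. In a coordinate where they differ, the lifts of $x$, $y$ and $x\ast y$ have sum zero, so $c(x,y)$ agrees with $-\tilde y$. Hence, coordinatewise,
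\begin{equation}
c(x,y)\equiv-(x-y)^2y\pmod 3.\label{carry}
\end{equation}
Put $p=(x\ast y)\ast z=(x\ast z)\ast(y\ast z)=x-2y+2z$. Computing $\tilde p$ from the first two expressions gives
\begin{equation}
c(x\ast z,y\ast z)-c(x\ast y,z)=c(x,z)-c(x,y)-2c(y,z).\label{distr}
\end{equation}

We apply Lemma 2.2 to two maps which do not depend on the label of the region, namely
\[
\psi_1(x,y)=\tilde x\wedge\tilde y\in\Z,\qquad\psi_2(x,y)=c(x,y)\wedge(x\ast y)\in\F_3.
\]
Both vanish for $x=y$. Since
\[
\tilde x\wedge\tilde z-(2\tilde y-\tilde x)\wedge\tilde z-\tilde x\wedge\tilde y+(2\tilde z-\tilde x)\wedge(2\tilde z-\tilde y)=0,
\]
the integer $\delta\psi_1$ is divisible by 3, and
\[
\tfrac13\delta\psi_1\equiv-c(x,y)\wedge z+c(x,z)\wedge(y\ast z)+(x\ast z)\wedge c(y,z)\pmod3.
\]
Using \eqref{distr} together with $x\ast z+p=2(y\ast z)$ and $x\ast y+p=2z$, we get
\[
\delta\psi_2=2\big(c(x,z)\wedge(y\ast z)-c(x,y)\wedge z-c(y,z)\wedge p\big).
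\]
Therefore in $\F_3$
\[
\tfrac13\delta\psi_1+\delta\psi_2=(x\ast z-p)\wedge c(y,z)=(x-y)\wedge c(y,z).
\]
The sum $\sum_\tau\varepsilon\,\delta\psi_1$ vanishes in $\Z$, so it still vanishes after division by 3. It follows that $\sum_\tau\varepsilon\,(x-y)\wedge c(y,z)=0$. By \eqref{carry} this sum is $B(f,g)-B(g,f)$.
\end{proof}

\begin{definition}
The Mochizuki rank $\rho(F)$ is the rank of the matrix $M$.
\end{definition}

\begin{proposition}
$|\Phi(F)|^2=3^{-\rho(F)}\Col_3(F)^2$. In particular $\rho(F)$ does not depend on the diagram.
\end{proposition}
\begin{proof}
By Lemma 4.2 we have $q(f+h)-q(f)=q(h)+2\sum M_{ij}f_ih_j$. Hence
\[
|\Phi(F)|^2=\sum_{h\in C}\zeta^{q(h)}\sum_{f\in C}\zeta^{2\sum M_{ij}f_ih_j}.
\]
The inner sum is zero unless $Mh=0$, and in that case it is $3^m$ and $q(h)=0$. Thus $|\Phi(F)|^2=3^{m}\cdot3^{m-\rho(F)}$, while $\Col_3(F)=3^m$.
\end{proof}

\section{A lower bound for the triple point number}
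Let $D$ be any diagram of $F$. On the space $\K^T$ of functions on its triple points we consider the nondegenerate bilinear form
\[
\langle\xi,\xi'\rangle=\sum_\tau\varepsilon\,\xi(\tau)\xi'(\tau).
\]
For $f\in C_\K$ we now view $a(f),b(f),v(f),z(f)$ as elements of $\K^T$, and products are taken pointwise. We define two subspaces of $\K^T$:
\begin{align*}
P&=\mathrm{span}\{v(f),\ v(f)z(f)\mid f\in C_\K\},\\
Q&=\mathrm{span}\{b(f),\ b(f)a(f)\mid f\in C_\K\}.
\end{align*}

\begin{lemma}
$P$ and $Q$ are orthogonal.
\end{lemma}
\begin{proof}
Let $f,f'\in C_\K$ and apply \eqref{middle} to the $\K^2$-coloring $(f,f')$. For $\varphi(s_1,s_2)=s_1$ or $s_1^2$, the first factor is $2b(f)$ or $4b(f)a(f)$. For $\varphi'(s_1,s_2)=s_2$ or $s_2^2$, the second factor is $2v(f')$ or $4v(f')z(f')$. Hence each generator of $Q$ is orthogonal to each generator of $P$.
\end{proof}

In the next proof we use the fact that $d$ homogeneous polynomials of positive degree in more than $d$ variables have a nonzero common zero over an algebraically closed field \cite[Chapter I, Theorem 7.2]{Har1977}. This is the reason for passing from $\F_3$ to $\K$.

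\begin{lemma}
$\dim P\geq2\rho(F)$ and $\dim Q\geq2\rho(F)$.
\end{lemma}
\begin{proof}
Write $\rho=\rho(F)$, and let $W\subset C_\K$ be a complement of the kernel of $M$, so that $\dim W=\rho$. The entries of $M$ lie in $\F_3$, so \eqref{matrix} can be written as
\[
B(g,f)=-B'(g,f)=\sum_ig_i\Big(\sum_jM_{ij}f_j\Big)^3.
\]
Hence for every nonzero $f\in W$ the linear forms $B(\cdot,f)$ and $B'(\cdot,f)$ are nonzero.

Let $V=\{v(h)\mid h\in C_\K\}\subset P$. If $v(f)=0$, then $B(\cdot,f)=0$ by the definition of $B$. Thus $v$ is injective on $W$, and $\dim V\geq\rho$.

Suppose that $\dim P/V<\rho$. In bases of $W$ and $P/V$, the map
\[
W\rightarrow P/V,\qquad f\mapsto v(f)z(f)+V
\]
is given by fewer than $\rho$ quadratic forms in $\rho$ variables. So it vanishes at some nonzero $f\in W$. In other words $v(f)z(f)=v(h)$ for some $h\in C_\K$. By the first equation of \eqref{cubic}, for every $g\in C_\K$ we then have
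\[
B(g,f)=\sum_\tau\eta\,b(g)v(f)\cdot v(f)z(f)=\sum_\tau\eta\,b(g)v(f)v(h)=0.
\]
This is a contradiction. Therefore $\dim P=\dim V+\dim P/V\geq2\rho$.

For $Q$ let $U=\{b(h)\mid h\in C_\K\}$. If $b(f)=0$ then $B'(\cdot,f)=0$, so $\dim U\geq\rho$. If $\dim Q/U<\rho$, then as above $b(f)a(f)=b(h)$ for some nonzero $f\in W$ and some $h\in C_\K$. The second equation of \eqref{cubic} gives $B'(g,f)=\sum_\tau\eta\,v(g)b(f)b(h)=0$ for all $g$, which is again a contradiction. Hence $\dim Q\geq2\rho$.
\end{proof}

\begin{theorem}
Every oriented knotted surface $F$ satisfies
\[
t(F)\geq4\rho(F)=8\log_3\frac{\Col_3(F)}{|\Phi(F)|}.
\]
\end{theorem}
\begin{proof}
Choose a diagram with $|T|=t(F)$. Since the form on $\K^T$ is nondegenerate, Lemma 5.1 gives $\dim P+\dim Q\leq|T|$. The inequality follows from Lemma 5.2, and the equality from Proposition 4.4.
\end{proof}

\textbf{Remark} If $q\neq0$ then $\rho(F)\geq1$, and we recover the bound $t(F)\geq4$ of Satoh and Shima \cite{Sat2004}.

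\section{On connected sums of 2-twist-spun trefoils}
We finish by showing that Theorem 5.3 is sharp for every value of the rank.

\begin{lemma}
For oriented surface-knots $F$ and $F'$ we have
\[
t(F\#F')\leq t(F)+t(F')\qquad\text{and}\qquad\rho(F\#F')=\rho(F)+\rho(F').
\]
\end{lemma}
\begin{proof}
Place minimal diagrams $D$ and $D'$ on opposite sides of a plane, and choose in each a small disk which lies in one sheet and faces the unbounded region. We may assume that the normal vectors of both disks point into this region. Indeed, reversing the fourth coordinate and one other coordinate is a rotation of $\R^4$, and it exchanges inward and outward normal vectors in the projection. Joining the two disks by a tube in the unbounded region gives a diagram of $F\#F'$ with no new singular points. This proves the inequality.

The 3-colorings of the new diagram are the pairs $(f,f')$ which agree on the two disks, and its quadratic form is $q(f)+q'(f')$. A constant coloring has $v=0$, so it lies in the kernel of $M$. Hence in all three diagrams we may compute the rank on the colorings which vanish on the chosen sheets. On these colorings the form of $F\#F'$ is the orthogonal direct sum of the forms of $F$ and $F'$.
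\end{proof}

\begin{theorem}
Let $K_1,\dots,K_k$ be copies of the 2-twist-spun trefoil, each with either orientation. Then
\[
t(K_1\#\cdots\#K_k)=4k.
\]
More generally, for every oriented surface-knot $F$,
\[
4k+4\rho(F)\leq t(K_1\#\cdots\#K_k\#F)\leq4k+t(F).
\]
\end{theorem}
\begin{proof}
The 2-twist-spun trefoil has a diagram with four triple points \cite{Sat2004}, so the upper bound follows from Lemma 6.1.

It is shown in \cite{Car2003} that the 2-twist-spun trefoil has nine 3-colorings, and that for a certain 3-cocycle of $R_3$ with values in $\F_3$ its two orientations have the state sums $3+6\zeta$ and $3+6\zeta^2$. This cocycle is therefore not a coboundary, so it is cohomologous to $\pm\theta$. Hence $|\Phi(K_i)|^2=27$, and $\rho(K_i)=1$ by Proposition 4.4. By Lemma 6.1 the rank of $K_1\#\cdots\#K_k\#F$ is $k+\rho(F)$, and Theorem 5.3 gives the lower bound. The first statement is the case where $F$ is the trivial 2-knot.
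\end{proof}

In particular no oriented summand can lower the triple point number of $K_1\#\cdots\#K_k$, in contrast with the non-orientable examples mentioned in the introduction.

\begin{corollary}
For all $k\geq1$ and $g\geq0$ there are infinitely many oriented surface-knots of genus $g$ with triple point number $4k$.
\end{corollary}
\begin{proof}
Let $F_j$ be the connected sum of the trivial surface of genus $g$ and $j$ copies of the spun trefoil. Then $t(F_j)=0$, so $t(K_1\#\cdots\#K_k\#F_j)=4k$ by Theorem 6.2. The spun trefoil has nine 3-colorings, hence this surface-knot has $3^{k+j+1}$ of them. Different values of $j$ therefore give different surface-knots.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Asa2005}S. Asami, S. Satoh. An infinite family of non-invertible surfaces in 4-space. Bull. London Math. Soc., 37, 2005, 285-296
\bibitem{Car2003}J.S. Carter, D. Jelsovsky, S. Kamada, L. Langford, M. Saito. Quandle cohomology and state-sum invariants of knotted curves and surfaces. Trans. Amer. Math. Soc., 355, 2003, 3947-3989
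\bibitem{Car2000}J.S. Carter, S. Kamada, M. Saito. Alexander numbering of knotted surface diagrams. Proc. Amer. Math. Soc., 128, 2000, 3761-3771
\bibitem{Car2001}J.S. Carter, S. Kamada, M. Saito. Geometric interpretations of quandle homology. J. Knot Theory Ramifications, 10, 2001, 345-386
\bibitem{Car1998}J.S. Carter, M. Saito. Knotted surfaces and their diagrams. Mathematical Surveys and Monographs, 55, American Mathematical Society, 1998
\bibitem{Caz2022}N. Cazet. Surface-link families with arbitrarily large triple point number. arXiv:2204.13860
\bibitem{Che2014}Z. Cheng, H. Gao. Positive quandle homology and its applications in knot theory. arXiv:1403.2554
\bibitem{Har1977}R. Hartshorne. Algebraic geometry. Graduate Texts in Mathematics, 52, Springer, 1977
\bibitem{Hat2004}E. Hatakenaka. An estimate of the triple point numbers of surface-knots by quandle cocycle invariants. Topology Appl., 139, 2004, 129-144
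\bibitem{Ino2025}A. Inoue. The lengths of 3-cocycles of the 7-dihedral and the octahedral quandles. arXiv:2508.14612
\bibitem{Iwa2006}M. Iwakiri. Triple point cancelling numbers of surface links and quandle cocycle invariants. Topology Appl., 153, 2006, 2815-2822
\bibitem{Kab2012}Y. Kabaya. Cyclic branched coverings of knots and quandle homology. Pacific J. Math., 259, 2012, 315-347
\bibitem{Kam2017}S. Kamada. Surface-knots in 4-space. An introduction. Springer Monographs in Mathematics, Springer, 2017
\bibitem{Kam2014}S. Kamada, V. Lebed, K. Tanaka. The shadow nature of positive and twisted quandle cocycle invariants of knots. arXiv:1409.4072
\bibitem{Kam2010}S. Kamada, K. Oshiro. Homology groups of symmetric quandles and cocycle invariants of links and surface-links. Trans. Amer. Math. Soc., 362, 2010, 5501-5527
\bibitem{Moc2003}T. Mochizuki. Some calculations of cohomology groups of finite Alexander quandles. J. Pure Appl. Algebra, 179, 2003, 287-330
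\bibitem{Sat2001}S. Satoh. Minimal triple point numbers of some non-orientable surface-links. Pacific J. Math., 197, 2001, 213-221
\bibitem{Sat2005}S. Satoh. No 2-knot has triple point number two or three. Osaka J. Math., 42, 2005, 543-556
\bibitem{Sat2016}S. Satoh. The length of a 3-cocycle of the 5-dihedral quandle. Algebr. Geom. Topol., 16, 2016, 3325-3359
\bibitem{Sat2004}S. Satoh, A. Shima. The 2-twist-spun trefoil has the triple point number four. Trans. Amer. Math. Soc., 356, 2004, 1007-1024
\bibitem{SS2005}S. Satoh, A. Shima. Triple point numbers and quandle cocycle invariants of knotted surfaces in 4-space. New Zealand J. Math., 34, 2005, 71-79
\end{thebibliography}
\end{document}
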